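\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title[Consecutive prime biases and a sawtooth martingale]{The distribution of consecutive prime biases via a sawtooth martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\pmod}[1]{\,\left(\text{mod }#1\right)}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\begin{abstract}
Lemke Oliver and Soundararajan showed that the secondary term in their conjecture on consecutive primes modulo $q$ has a limiting distribution, and they studied its tails, its extreme values and its almost periodicity. We give a short elementary proof of their theorem, in a somewhat stronger form. The contribution of the small primes is a martingale sampled at equally spaced points, and one counting lemma controls the large primes. Neither asymptotics for moments nor deep bounds for Kloosterman sums are needed.
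\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $q$ be an odd prime, and let $a$ and $b$ be reduced residues modulo $q$. Write $\pi(x;q,(a,b))$ for the number of primes up to $x$ which lie in the class $a$ and are followed by a prime in the class $b$. Lemke Oliver and Soundararajan \cite{LOS1} predicted that
\[
\pi(x;q,(a,b)) = \frac{\mathrm{li}(x)}{\phi(q)^2}\Big(1 + c_1(q;(a,b))\frac{\log\log x}{\log x} + \frac{c_2(q;(a,b))}{\log x} + O((\log x)^{-7/4})\Big).
\]
The constant $c_1$ only detects whether $a\equiv b \pmod q$, so the differences among the other patterns come from $c_2$. For those patterns it is observed in \cite{LOS2} that $c_2(q;(a,b))/q$ equals $C(b-a)+O(q^{-1/2}(\log q)^2)$, where
\begin{equation}\label{Cdef}
C(k) = \frac{1}{\phi(q)}\sum_{\chi\neq\chi_0 \pmod q}\overline{\chi(k)}L(0,\chi)L(1,\chi)A_{q,\chi},
\qquad
A_{q,\chi} = \prod_{p\neq q}\Big(1-\frac{(1-\chi(p))^2}{(p-1)^2}\Big).
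\end{equation}
The function $C(k)$ is real, and it is odd because the even characters contribute nothing. The main result of \cite{LOS2}, Theorem 1.1 there, describes its values in five parts. Our purpose is to give a simpler proof of that result, which we obtain in the following form.

\begin{theorem}\label{main}
Fix $\epsilon>0$, and let $q$ be a sufficiently large prime.

(1) There is a Lipschitz continuous distribution function $\Phi_C$, independent of $q$ and satisfying $\Phi_C(x)+\Phi_C(-x)=1$, such that uniformly for real $x$
\[
\frac1q\#\{k \pmod q:\ C(k)\le \tfrac{e^\gamma}{2}x\} = \Phi_C(x)+O((\log q)^{-1/4}).
\]

(2) There are absolute constants $A_1,A_2>0$ such that, whenever $e\le x\le(1-\epsilon)\log\log q$,
\[
\exp(-A_2e^x)\le\frac1q\#\{k \pmod q:\ C(k)\ge \tfrac{e^\gamma}{2}x\}\le\exp(-A_1e^x/x).
\]

(3) Some residue $k$ satisfies
\[
C(k)=-C(-k)\ge\Big(\frac{e^\gamma}{2}-\epsilon\Big)\log\log q.
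\]

(4) Every residue $k$ satisfies
\[
C(k)\ll(\log q)^{2/3}\log\log q.
\]

(5) If $B\ge2$, and $1\le m\le q/4$ is divisible by all natural numbers less than $B$, then
\[
\frac1q\sum_{k \pmod q}|C(k)-C(k+m)|^2\ll\frac{(\log B)^4}{B}+\frac mq.
\]
\end{theorem}

Each part contains the corresponding part of \cite[Theorem 1.1]{LOS2}. In Part 1 that paper shows $\Phi_C$ to be continuous; the Lipschitz property gives it a bounded density. Part 2 is proved there for $x\le(\frac12-\epsilon)\log\log q$ with the lower bound $\exp(-A_2e^x\log x)$, and the authors remark that the factor $\log x$ can be removed. Part 3 is proved there with $e^\gamma/4$ and conjectured with $e^\gamma/2$. Part 4 is stated there with $(\log\log q)^2$ (the argument in the arXiv version arrives at $(\log\log q)^3$), and Part 5 with the bound $B^{-1+\epsilon}+(m/q)\log B$. We do not treat the companion results of \cite{LOS2} on Dedekind sums and on Euler's function.

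The proof in \cite{LOS2} writes $C(k)$ as a sum of sawtooth functions indexed by integers $n$, and truncates it according to the size of $n$. Correlations of arbitrarily many sawtooth functions are then analysed to obtain uniform asymptotics for the moments, the moments are estimated from both sides, and the distribution is recovered from them. Part 4 has a separate source, namely a bound of Bourgain and Garaev \cite[Theorem 16]{BG} whose proof uses sum-product theory.

We truncate instead according to the largest prime factor of $n$. Let $Q$ be the product of the primes up to $\frac12\log q$. The substitution $k=Qj$ turns the sum over $n\mid Q$ into a piecewise linear function evaluated at $q$ equally spaced points, so its distribution can be read off directly. This function has slope $-1$, which gives the continuity in Part 1. As the primes are introduced one by one it evolves as a martingale, and one application of the Azuma--Hoeffding inequality gives both bounds in Part 2. The remaining $n$ are handled by a spacing argument for fractions (Lemma \ref{count}), and the same lemma yields Part 4. Beyond textbook facts, such as the estimates of Chebyshev and Mertens, we quote only the inequalities \eqref{ET} and \eqref{Azuma}.

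Several ingredients come from earlier work. The sawtooth expansion in Lemma \ref{series} is due to Lemke Oliver and Soundararajan, and we reprove it. They also introduced a continuous model, used its linearity between integers, and located its large values near common multiples of the small numbers; our martingale identity is a relative of their Proposition 3.1(2). Limit laws for sawtooth series of this kind go back to Erd\H{o}s and Shapiro \cite{ES}. Truncation to smooth numbers is familiar from the study of $L(1,\chi)$ and of large character sums \cite{GS,BGGK}. Splitting off the largest prime factor is a standard device for exponential sums (compare \cite{MV}), and Harper \cite{Harper} used it to exhibit martingales in sums of random multiplicative functions. The method of Section \ref{sec:key} is Karatsuba's \cite{Ka1,Ka2}, and we claim no novelty for it. In particular, Lemma \ref{count} and \eqref{bilinear} are variants of Theorems 6 and 8 of \cite{BG}, and Korolev \cite{Ko} has already used this method to refine the Bourgain--Garaev bound.

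\subsection*{Organization} Section \ref{sec:prelim} sets up the sawtooth expansion, and Section \ref{sec:key} estimates sums over inverses of primes. In Section \ref{sec:model} we study the martingale and compare it with $C(k)$. The five parts of Theorem \ref{main} are deduced in Section \ref{sec:proof}.

\section{First reductions}\label{sec:prelim}

Throughout, $q$ is a large prime, $\cL=\log q$ and $N=q^9$. We write $e(t)=e^{2\pi it}$, and $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. The inverse of $n$ modulo $q$ is $\overline n$, and multiples of $q$ are omitted from any sum in which $\overline n$ occurs. For functions of $k \pmod q$ we put $\|f\|_r=(\frac1q\sum_k|f(k)|^r)^{1/r}$, and $\Prob$ denotes the proportion of residues $k$ with a given property. Our sawtooth function, which is the negative of the one in \cite{LOS2}, is
\[
\psi(t)=\tfrac12-\{t\}\quad(t\notin\mathbf Z),\qquad\psi(t)=0\quad(t\in\mathbf Z).
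\]

For $y\ge2$ let $Q_y=\prod_{p\le y}p$, so that $Q_y\le4^y$. Define weights $w_y(n)\ge0$, supported on the divisors of $Q_y$, by
\begin{equation}\label{wdef}
\sum_{n\mid Q_y}\frac{w_y(n)}{n^s}=\prod_{p\le y}\frac{p(p-2)+p^{1-s}}{(p-1)^2}.
\end{equation}
Taking $s=0$, $\frac12$ and $1$ gives
\begin{equation}\label{wsums}
W_y:=\sum_nw_y(n)=\prod_{p\le y}\frac p{p-1}=e^\gamma\log y+O(1),\qquad
\sum_n\frac{w_y(n)}{\sqrt n}\ll1,\qquad\sum_n\frac{w_y(n)}n=1.
\end{equation}
Let $w(n)=\lim_{y\to\infty}w_y(n)$, which is supported on the even square-free numbers. Since $p(p-2)=(p-1)^2-1$, we have
\begin{equation}\label{wprops}
w(n)=(1+O(1/y))\,w_y(n)\quad\text{if }n\mid Q_y,\qquad\qquad w(dp)=\frac{w(d)}{p-2}\quad\text{if }p\nmid2d.
\end{equation}
In particular,
\begin{equation}\label{smooth}
\sum_{P^+(n)\le y}w(n)\ll\log y.
\end{equation}

\begin{lemma}\label{series}
We have $\sum_{N/4<n\le N}w(n)\ll1$, and for every $k$
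\[
C(k)=\sum_{n\le N}w(n)\psi(k\overline n/q)+O(\cL/q).
\]
\end{lemma}

\begin{proof}
Define $a(u)$ by $\sum_ua(u)u^{-s}=\prod_p\big(1-(1-p^{-s})^2/(p-1)^2\big)$. Then $\sum_u|a(u)|u^{1/3}\le\prod_p(1+O(p^{-4/3}))\ll1$. The identity
\[
(p-1)^2-(1-X)^2=(p(p-2)+pX)(1-X/p),
\]
with $X=p^{-s}$, shows that $w(n)=\sum_{uv=n}a(u)/v$. The first claim follows, since $\sum_{V/4<v\le V}1/v\ll1$ for all $V>0$.

Let $\chi\ne\chi_0$. Partial summation gives $L(1,\chi)\ll\cL$, and $\sum_{v\le V}\chi(v)/v=L(1,\chi)+O(qV^{-1/3})$ for all $V>0$. Also $\sum_ua(u)\chi(u)=(1-(q-1)^{-2})A_{q,\chi}$. Hence
\[
\sum_{n\le N}w(n)\chi(n)=\sum_{u=1}^\infty a(u)\chi(u)\Big(L(1,\chi)+O\Big(\frac{qu^{1/3}}{N^{1/3}}\Big)\Big)=L(1,\chi)A_{q,\chi}+O(\cL/q^2).
\]
Insert this in \eqref{Cdef}, together with the classical formula $L(0,\chi)=\sum_{b \pmod q}\chi(b)\psi(b/q)$ (see \cite[Theorem 4.2]{Wa}). The sum over $b$ is at most $q$ in size, so the total error is $O(\cL/q)$. It vanishes for $\chi=\chi_0$, so we may sum over all characters, and orthogonality selects $b\equiv k\overline n \pmod q$.
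\end{proof}

To pass from $\psi$ to exponentials we use a form of the Erd\H{o}s--Tur\'an inequality. If $t_i$ are finitely many real numbers, the weights $\rho_i\ge0$ have sum at most $1$, and $H$ is a natural number, then
\begin{equation}\label{ET}
\Big|\sum_i\rho_i\psi(t_i)\Big|\ll\frac1H+\sum_{h\le H}\frac1h\Big|\sum_i\rho_ie(ht_i)\Big|.
\end{equation}
Indeed, $\psi$ is odd and has a majorant $\sum_{|h|\le H}c_he(ht)$ with $c_0=1/(2H+2)$ and $c_h\ll1/|h|$ for $h\neq0$; see \cite[Chapter 1]{Mo}.

\section{A key estimate}\label{sec:key}

The letters $P$ and $P'$ will denote members of the sequence $2,4,8,\dots$. A \emph{block of size $P$} is a sequence of complex numbers $\alpha_p$, indexed by the primes $p\ne q$ in $(P,2P]$, with $|\alpha_p|\le1/P$. Thus $\sum_p|\alpha_p|\le1$. The example we need is $1/(3(p-2))$ on some of these primes and $0$ on the others. We call $P$ \emph{exceptional} if
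\[
\Big|\log P-\frac{\cL}{2j}\Big|\le\Delta:=20\cL^{1/3}\log\cL\qquad\text{for some natural number }j\le\cL^{1/3}.
\]
There are $O(\cL^{2/3}\log\cL)$ exceptional $P$.

\begin{proposition}\label{key}
Let $\alpha$ and $\beta$ be non-negative blocks of sizes $P$ and $P'$.

(1) For every natural number $\ell$,
\[
\Big\|\sum_p\alpha_p\psi(k\overline p/q)\Big\|_{2\ell}\ll\sqrt\ell\,\big(P^{-1/2}+q^{-1/(4\ell)}\big)\log P.
\]

(2) If $P,P'\ge\exp(\cL^{2/3})$ and $P$ is not exceptional, then for every $k$
\[
\sum_{p,p'}\alpha_p\beta_{p'}\psi(k\overline{pp'}/q)\ll\cL^{-3}.
\]
\end{proposition}

Both parts rest on the following count. For a natural number $r$ put
\[
M(P,r)=(8r)^r\Big(\frac1{P^r}+\frac{P^{r-1}}q\Big).
\]

\begin{lemma}\label{count}
For any block $\alpha$ of size $P$ and any residue $\lambda$,
\[
\sum_{\overline{p_1}+\dots+\overline{p_r}\equiv\lambda \pmod q}|\alpha_{p_1}\cdots\alpha_{p_r}|\le M(P,r)
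\qquad\text{and}\qquad
\Big\|\sum_p\alpha_pe(k\overline p/q)\Big\|_{2r}^{2r}\le M(P,r).
\]
\end{lemma}

\begin{proof}
Call the first sum $\nu(\lambda)$, and note that $\sum_\lambda\nu(\lambda)\le1$. By orthogonality the second quantity is at most $\sum_\lambda\nu(\lambda)^2$, so only the first bound needs proof. It is trivial if $r\ge P$, and we assume that $r<P$.

To each tuple counted by $\nu(\lambda)$ attach the fraction $a/b=1/p_1+\dots+1/p_r$, where $b=p_1\cdots p_r$. Its value determines the tuple up to order, since a relation $\sum_pc_p/p=0$ with integers $|c_p|\le r<p$ forces $p\mid c_p$, and so $c_p=0$. Now $a\equiv\lambda b \pmod q$, so two distinct values $a/b$ and $a'/b'$ have $q\mid ab'-a'b$, and they differ by at least $q(2P)^{-2r}$. All the values lie in $(0,r/P]$, so there are at most $1+r4^rP^{2r-1}/q$ of them. Each contributes at most $r!P^{-r}$ to $\nu(\lambda)$, and $r!\,r4^r\le(8r)^r$.
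\end{proof}

\begin{proof}[Proof of Proposition \ref{key}: Part 1]
Let $T(k)=\sum_p\alpha_pe(k\overline p/q)$. Define $r_0$ by $P^{r_0-1}<\sqrt q\le P^{r_0}$, and take $r=\min(\ell,r_0)$. Since $|T|\le1$, Lemma \ref{count} gives
\[
\|T\|_{2\ell}^{2\ell}\le\|T\|_{2r}^{2r}\le M(P,r)\le(8\ell)^\ell\big(P^{-\ell}+2q^{-1/2}\big).
\]
For $1\le h<q$ the function $T(hk)$ has the same norm as $T(k)$. The claim now follows from \eqref{ET} with $H=\min(P,q-1)$ and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}: Part 2]
We may assume that $q\nmid k$. By \eqref{ET} with $H=\lfloor\cL^3\rfloor$, it suffices to show that $S=\sum_{p,p'}\alpha_p\beta_{p'}e(a\overline{pp'}/q)$ satisfies $|S|\le\cL^{-4}$ whenever $q\nmid a$.

Define $r$ by $P^{r-1}<\sqrt q\le P^r$, and define $r'$ likewise from $P'$, so that $1\le r,r'\le\cL^{1/3}$. Let $\nu(\lambda)$ be the first sum of Lemma \ref{count}, formed with $\beta$ and $r'$. By H\"older's inequality,
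\[
|S|^{r'}\le\sum_p\alpha_p\Big|\sum_{p'}\beta_{p'}e\Big(\frac{a\overline{pp'}}q\Big)\Big|^{r'}
=\sum_p\widetilde\alpha_p\Big(\sum_{p'}\beta_{p'}e\Big(\frac{a\overline{pp'}}q\Big)\Big)^{r'}
\le\sum_\lambda\nu(\lambda)\Big|\sum_p\widetilde\alpha_pe\Big(\frac{a\lambda\overline p}q\Big)\Big|
\]
for suitable $\widetilde\alpha_p$ with $|\widetilde\alpha_p|=\alpha_p$. Using H\"older's inequality again, and then both bounds of Lemma \ref{count}, we get
\begin{equation}\label{bilinear}
|S|^{2rr'}\le\sum_\lambda\nu(\lambda)\Big|\sum_p\widetilde\alpha_pe\Big(\frac{a\lambda\overline p}q\Big)\Big|^{2r}\le q\,M(P',r')\,M(P,r).
\end{equation}

The choice of $r'$ gives $M(P',r')\le2(8r')^{r'}q^{-1/2}\le\cL^{r'}q^{-1/2}$. As $P$ is not exceptional, taking $j=r$ shows that $P^r\ge\sqrt q\,e^{r\Delta}$. If $r\ge2$, taking $j=r-1$ shows that $P^{r-1}\le\sqrt q\,e^{-r\Delta/2}$, and this holds trivially if $r=1$. Since $\Delta\ge20r'\log\cL$, we obtain $M(P,r)\le\cL^{r-10rr'}q^{-1/2}$. Thus the right side of \eqref{bilinear} is at most $\cL^{r+r'-10rr'}\le\cL^{-8rr'}$, as required.
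\end{proof}

\section{A martingale model for $C(k)$}\label{sec:model}

For $y\ge2$ define
\[
C_y(k)=\sum_{n\mid Q_y}w_y(n)\psi(k\overline n/q)\qquad\text{and}\qquad F_y(t)=\sum_{n\mid Q_y}w_y(n)\psi(t/n).
\]
Both are at most $W_y/2$ in size. Let $\Phi_y(v)$ be the probability that $F_y(t)\le v$, when $t$ is chosen uniformly from $\mathbf R/Q_y\mathbf Z$. This does not depend on $q$.

\begin{proposition}\label{model}
(1) For all real $v$ and $v'$ we have $|\Phi_y(v)-\Phi_y(v')|\le|v-v'|$ and $\Phi_y(v)+\Phi_y(-v)=1$.

(2) There are absolute constants $c>0$ and $z_0\ge2$ such that, for $z_0\le z\le y$,
\[
1-\Phi_y(\tfrac12W_z+1)\le2e^{-cz/\log z}\qquad\text{and}\qquad1-\Phi_y(\tfrac12W_z-2)\ge\tfrac12\,4^{-z}.
\]
\end{proposition}

We recall the Azuma--Hoeffding inequality \cite{Az,Ho}: if $D_1,\dots,D_n$ are real martingale differences with $|D_i|\le c_i$, then
\begin{equation}\label{Azuma}
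|D_1+\dots+D_n|\ge1\quad\text{with probability at most}\quad2\exp\Big(-\frac1{2\sum_ic_i^2}\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{model}]
By \eqref{wsums}, $F_y$ is linear with slope $-1$ between consecutive integers. So within each such unit interval, $F_y$ lies between $v$ and $v'$ on a set of measure at most $|v-v'|$. As $F_y$ is also odd, Part 1 follows.

For an odd prime $p$, the definition \eqref{wdef} gives
\[
D_p(t):=F_p(t)-F_{p-1}(t)=\frac{pF_{p-1}(t/p)-F_{p-1}(t)}{(p-1)^2}\ll\frac{\log p}p.
\]
If $n\mid Q_{p-1}$, then $jQ_{p-1}/n$ runs over all residues modulo $p$ as $j$ does. The identity $\sum_{j \pmod p}\psi((u+j)/p)=\psi(u)$, with $u=t/n$, therefore yields
\[
\sum_{j \pmod p}F_{p-1}\Big(\frac{t+jQ_{p-1}}p\Big)=F_{p-1}(t),\qquad\text{and so}\qquad\sum_{j \pmod p}D_p(t+jQ_{p-1})=0.
\]
Thus $D_p$ depends only on $t \pmod{Q_p}$, and has mean zero given $t \pmod{Q_{p-1}}$.

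Now fix any value of $t \pmod{Q_z}$, and choose $t \pmod{Q_y}$ uniformly among its $Q_y/Q_z$ lifts. We have just seen that the $D_p$ with $z<p\le y$ are martingale differences. Since $\sum_{p>z}(\log p)^2/p^2\ll(\log z)/z$, \eqref{Azuma} shows that
\[
|F_y(t)-F_z(t)|<1\quad\text{except with conditional probability at most }2e^{-cz/\log z}.
\]
The first bound in Part 2 follows, because $F_z\le W_z/2$ everywhere. For the second, note that $F_z(t)=W_z/2-t$ for $0<t<1$. The probability that $t \pmod{Q_z}$ lies in $(0,1)$ is $1/Q_z\ge4^{-z}$. Given this, $F_y(t)>W_z/2-2$ with probability at least $\frac12$, provided that $z_0$ is large.
\end{proof}

The next proposition links the model to $C(k)$.

\begin{proposition}\label{compare}
Suppose that $y\ge2$ and $Q_y<q$.

(1) Uniformly in $v$ we have $\Prob(C_y\le v)=\Phi_y(v)+O(Q_y/q)$.

(2) For natural numbers $\ell\le\cL/(16\log\cL)$ we have
\[
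\|C-C_y\|_{2\ell}\ll\sqrt{\ell/y}\,(\log y)^2.
\]
\end{proposition}

\begin{proof}
If $n\mid Q_y$ then $Q_y\overline n\equiv Q_y/n \pmod q$, and therefore
\[
C_y(Q_yj)=F_y(jQ_y/q).
\]
As $j$ runs from $0$ to $q-1$, the numbers $Q_yj$ cover all residues modulo $q$, while the points $jQ_y/q$ are equally spaced in $[0,Q_y)$. The subset of $[0,Q_y)$ on which $F_y\le v$ consists of $O(Q_y)$ intervals and points, and Part 1 follows.

For Part 2, note that $y\ll\cL$ by Chebyshev's estimate. Lemma \ref{series} and \eqref{wprops} give
\[
C(k)-C_y(k)=\sum_{\substack{n\le N\\P^+(n)>y}}w(n)\psi(k\overline n/q)+O\Big(\frac{\log y}y\Big).
\]
Write $n=dp$ with $p=P^+(n)$, and group the terms according to $d$ and to the range $(P,2P]$ containing $p$. Here $y/2<P<N$ and $P^+(d)\le2P$. By \eqref{wprops} each group has the form $3w(d)\sum_p\alpha_p\psi(k\overline d\,\overline p/q)$, where $\alpha$ is a non-negative block of size $P$. The map $k\mapsto k\overline d$ preserves norms, so Proposition \ref{key}(1) and \eqref{smooth} bound the norm of the whole sum by
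\[
\ll\sqrt\ell\sum_{y/2<P<N}\big(P^{-1/2}+q^{-1/(4\ell)}\big)(\log P)^2\ll\sqrt\ell\,\Big(\frac{(\log y)^2}{\sqrt y}+\cL^3q^{-1/(4\ell)}\Big).
\]
In our range of $\ell$ we have $\cL^3q^{-1/(4\ell)}\le1/\cL\ll1/y$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Suppose that $y\ge2$, $Q_y<q$ and $\eta>0$. By Proposition \ref{compare}(1), for all $v$ we have
\begin{equation}\label{sandwich}
\Phi_y(v-\eta)-E\le\Prob(C<v)\le\Prob(C\le v)\le\Phi_y(v+\eta)+E,
\end{equation}
where $E=\Prob(|C-C_y|\ge\eta)+O(Q_y/q)$. We may take $y=\cL/2$ here, since then $Q_y\le4^y\le q^{3/4}$.

\begin{proof}[Proof of Part 1]
Take $\eta=y^{-1/4}$. Proposition \ref{compare}(2) with $\ell=1$ gives $\Prob(|C-C_y|\ge\eta)\ll y^{-1/2}(\log y)^4$. Hence, by \eqref{sandwich} and Proposition \ref{model}(1),
\begin{equation}\label{approx}
\Prob(C\le v)=\Phi_y(v)+O(y^{-1/4}+Q_y/q).
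\end{equation}
Applying this to two values $y<y'$ and letting $q\to\infty$, we find that $\Phi_y-\Phi_{y'}\ll y^{-1/4}$ uniformly. So $\Phi_y$ converges uniformly to a distribution function $\Phi=\Phi_y+O(y^{-1/4})$, which inherits both properties in Proposition \ref{model}(1). Put $\Phi_C(x)=\Phi(e^\gamma x/2)$, and take $y=\cL/2$ in \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Parts 2 and 3]
Take $y=\cL/2$, $\eta=1$ and $\ell=\lfloor y/(\log y)^5\rfloor$. Proposition \ref{compare}(2) gives $\|C-C_y\|_{2\ell}\le1/e$, so that $E\le e^{-2\ell}+O(q^{-1/4})\le e^{-\ell}$ by Markov's inequality. With $v=e^\gamma x/2$, \eqref{sandwich} now implies
\[
1-\Phi_y(v+1)-e^{-\ell}\le\Prob(C\ge v)\le1-\Phi_y(v-1)+e^{-\ell}.
\]
We apply Proposition \ref{model}(2) with $z=e^{x\pm A}$, where $A$ is a large absolute constant. Since $e^x\le\cL^{1-\epsilon}$, both choices satisfy $z=o(\ell)$, and in particular $z\le y$.

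If $z=e^{x+A}$, then $z\ge z_0$, and $W_z/2\ge v+3$ by \eqref{wsums}. Therefore
\[
\Prob(C\ge v)\ge\tfrac12\,4^{-z}-e^{-\ell}\ge4^{-z-1}\ge\exp(-A_2e^x).
\]
If $z=e^{x-A}$ and $x$ exceeds a suitable constant $x_0$, then $z\ge z_0$ and $W_z/2\le v-2$. Therefore
\[
\Prob(C\ge v)\le2e^{-cz/\log z}+e^{-\ell}\le\exp(-A_1e^x/x).
\]
For $e\le x\le x_0$ we have $\Prob(C\ge v)\le\frac12$ because $C$ is odd, and this suffices after decreasing $A_1$. This proves Part 2. At $x=(1-\epsilon)\log\log q$ the lower bound shows that the set being counted is not empty, which gives Part 3.
\end{proof}

\begin{proof}[Proof of Part 4]
We estimate the sum in Lemma \ref{series}, first removing some sets of $n$ whose total weight $\sum w(n)$ is small. Let $Y$ be the least power of $2$ with $Y\ge\exp(\cL^{2/3})$. By \eqref{wprops} and \eqref{smooth}, the $n\le N$ with at most one prime factor above $Y$ have weight
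\[
\ll(\log Y)\Big(1+\sum_{p\le N}\frac1p\Big)\ll\cL^{2/3}\log\cL.
\]
Write every other square-free $n$ as $dp'p$ with $\max(Y,P^+(d))<p'<p$. Let $P<p\le2P$ and $P'<p'\le2P'$, so that $Y\le P'\le P<N$. We remove three kinds of triples $(d,P,P')$, using \eqref{smooth} and the bound $\sum_{P<p\le2P}1/p\ll1/\log P$.

\begin{enumerate}
\item[(i)] $P$ is exceptional. The $n$ belonging to any one $P$ have weight $\ll(\log P)/\log P=1$, so the weight removed is $\ll\cL^{2/3}\log\cL$.
\item[(ii)] $P'=P$. The weight removed is $\ll\sum_{P<N}(\log P)/(\log P)^2\ll\log\cL$.
\item[(iii)] $4dPP'>N$. Then $N/4<n\le N$, so the weight removed is $\ll1$ by Lemma \ref{series}.
\end{enumerate}

For any remaining triple the conditions $p'<p$ and $dp'p\le N$ hold automatically, and the condition $p'>P^+(d)$ does not involve $p$. Its contribution is therefore
\[
9w(d)\sum_{p,p'}\alpha_p\beta_{p'}\psi(k\overline d\,\overline{pp'}/q)
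\]
for non-negative blocks $\alpha$ and $\beta$ of sizes $P$ and $P'$. This is $\ll w(d)\cL^{-3}$ by Proposition \ref{key}(2). There are $O(\cL^2)$ pairs $(P,P')$, and $\sum_{d\le N}w(d)\ll\cL$, so the remaining triples contribute $O(1)$ in all.
\end{proof}

\begin{proof}[Proof of Part 5]
Proposition \ref{compare}(2) with $y=2$ and $\ell=1$ gives $\|C\|_2\ll1$, which settles the case $B<4$. For $B\ge4$ take $y=B/2$, so that $Q_y\mid m$ and hence $Q_y<q$. Let $n\mid Q_y$ and $h=m/n$. Replacing $k$ by $kn$, we have
\[
\big\|\psi((k+m)\overline n/q)-\psi(k\overline n/q)\big\|_2=\big\|\psi((k+h)/q)-\psi(k/q)\big\|_2\ll\sqrt{h/q},
\]
because the last difference is bounded, and equals $-h/q$ for all but $h+1$ residues $k$. The triangle inequality, Proposition \ref{compare}(2) and \eqref{wsums} now give
\[
\|C(k+m)-C(k)\|_2\ll\|C-C_y\|_2+\sqrt{\frac mq}\sum_{n\mid Q_y}\frac{w_y(n)}{\sqrt n}\ll\frac{(\log B)^2}{\sqrt B}+\sqrt{\frac mq}.
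\]
Squaring this finishes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} K.~Azuma. Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J. (2)}, 19:357--367, 1967.

\bibitem{BGGK} J.~Bober, L.~Goldmakher, A.~Granville, and D.~Koukoulopoulos. The frequency and the structure of large character sums. \emph{J. Eur. Math. Soc.}, 20:1759--1818, 2018.

\bibitem{BG} J.~Bourgain and M.~Z. Garaev. Sumsets of reciprocals in prime fields and multilinear Kloosterman sums. \emph{Izv. Ross. Akad. Nauk Ser. Mat.}, 78(4):19--72, 2014. arXiv:1211.4184.

\bibitem{ES} P.~Erd\H{o}s and H.~N. Shapiro. The existence of a distribution function for an error term related to the Euler function. \emph{Canad. J. Math.}, 7:63--75, 1955.

\bibitem{GS} A.~Granville and K.~Soundararajan. The distribution of values of $L(1,\chi_d)$. \emph{Geom. Funct. Anal.}, 13:992--1028, 2003.

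\bibitem{Harper} A.~J. Harper. On the limit distributions of some sums of a random multiplicative function. \emph{J. Reine Angew. Math.}, 678:95--124, 2013.

\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Ka1} A.~A. Karatsuba. Fractional parts of functions of a special form. \emph{Izv. Math.}, 59(4):721--740, 1995.

\bibitem{Ka2} A.~A. Karatsuba. Analogues of Kloosterman sums. \emph{Izv. Math.}, 59(5):971--981, 1995.

\bibitem{Ko} M.~A. Korolev. Karatsuba's method for estimating Kloosterman sums. \emph{Sb. Math.}, 207(8):1142--1158, 2016.

\bibitem{LOS1} R.~J. Lemke~Oliver and K.~Soundararajan. Unexpected biases in the distribution of consecutive primes. \emph{Proc. Natl. Acad. Sci. USA}, 113(31):E4446--E4454, 2016.

\bibitem{LOS2} R.~J. Lemke~Oliver and K.~Soundararajan. The distribution of consecutive prime biases and sums of sawtooth random variables. arXiv:1709.06168, 2017.

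\bibitem{Mo} H.~L. Montgomery. \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}. CBMS Regional Conference Series in Mathematics 84. American Mathematical Society, 1994.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan. Exponential sums with multiplicative coefficients. \emph{Invent. Math.}, 43:69--82, 1977.

\bibitem{Wa} L.~C. Washington. \emph{Introduction to cyclotomic fields}. Graduate Texts in Mathematics 83. Springer, second edition, 1997.

\end{thebibliography}

\end{document}
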